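\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\VConv}{VConv}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\MAVal}{MAVal}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\GL}{GL}
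\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}

\title[A division formula for valuations]{A division formula and the
Paley--Wiener--Schwartz Theorem for valuations on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Knoerr's Paley--Wiener--Schwartz Theorem for dually
epi-translation invariant valuations on convex functions. The Fourier--Laplace
transform of a Goodey--Weil distribution is written as a combination of
products of minors by means of one explicit integral over $[0,1]\times\U(k)$,
from which the estimates for the coefficients can be read off. The integral
representation of smooth valuations and the classification of the closed affine
invariant subspaces follow.
\end{abstract}

\maketitle

\section{Introduction}

Alesker's Irreducibility Theorem \cite{Alesker} states that the continuous,
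translation invariant valuations on convex bodies of a given degree and parity
form an irreducible representation of $\GL(n,\R)$. Knoerr \cite{KnPWS} obtained
a counterpart for valuations on convex functions from a description of smooth
valuations by their Fourier--Laplace transforms. This article gives a simpler
proof of his results.

Let $\Conv(\R^n,\R)$ be the space of convex functions $\R^n\to\R$ with the
topology of locally uniform convergence. A map $\mu$ on this space is a
\emph{valuation} if $\mu(f\vee h)+\mu(f\wedge h)=\mu(f)+\mu(h)$ whenever the
minimum $f\wedge h$ is convex. It is \emph{dually epi-translation invariant} if
adding an affine function to $f$ does not change $\mu(f)$. Fix $1\le k\le n$.
We write $\VConv_k(\R^n)$ for the complex vector space of continuous, dually
epi-translation invariant valuations $\mu:\Conv(\R^n,\R)\to\C$ with
$\mu(tf)=t^k\mu(f)$ for $t\ge0$. Its topology is given by the seminorms
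$\|\mu\|_K=\sup_{f\in K}|\mu(f)|$, where $K\subset\Conv(\R^n,\R)$ is compact.
An invertible affine map $T$ acts by $[\pi(T)\mu](f)=\mu(f\circ T)$. We put
$\mu_x(f)=\mu(f(\cdot+x))$ and call $\mu$ \emph{smooth} if $x\mapsto\mu_x$ is a
smooth map $\R^n\to\VConv_k(\R^n)$.

\subsection{Main results}
We prove the four main theorems of \cite{KnPWS}, stated here in their original
order. The first is the counterpart of Alesker's theorem.

\begin{maintheorem}\label{thm:A}
\begin{enumerate}
\item A closed affine invariant subspace $W\neq0$ of $\VConv_k(\R^n)$ has finite
codimension.
\item Of any two closed affine invariant subspaces, one contains the other.
\item An affine invariant subspace is dense if one of its elements is nonzero on
some positive semi-definite quadratic form.
\end{enumerate}
\end{maintheorem}

Each $\mu\in\VConv_k(\R^n)$ is determined by its Goodey--Weil distribution
$\GW(\mu)$, a compactly supported distribution on $(\R^n)^k$ (see
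Section~\ref{sec:val}). The Fourier--Laplace transform $\mathcal F(\GW(\mu))$
is an entire function of the matrix $w=(w_1,\dots,w_k)\in\Mat_{n,k}(\C)$. Put
\[
\sigma(w)=w_1+\dots+w_k,\qquad d(w)=\tfrac1k(\sigma(w),\dots,\sigma(w)).
\]
Let $\M_k^2$ be the span of the products of two $k$-minors of $w$. Let
$\widehat{\M_k^2}$ be the space of finite sums of functions $a(\sigma(w))Q(w)$,
with $a$ entire on $\C^n$ and $Q\in\M_k^2$.

\begin{maintheorem}\label{thm:B}
If $\mu\in\VConv_k(\R^n)$, then $\mathcal F(\GW(\mu))$ lies in
$\widehat{\M_k^2}$.
\end{maintheorem}

Let $A\subset\R^n$ be compact and convex, with support function $h_A$. We say
that an entire function $F$ on $\Mat_{n,k}(\C)$ satisfies \eqref{eq:PW} if for
every $N\in\N$ there is a constant $C_N$ such that, for all $w$,
\begin{equation}\label{eq:PW}\tag{$\mathrm{PW}_A$}
|F(w)|\le C_N(1+|d(w)|)^{-N}e^{h_A(\Im\sigma(w))}|w-d(w)|^{2(k-1)}.
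\end{equation}
For $k=1$ the last factor is $1$.

\begin{maintheorem}\label{thm:C}
An element $\mu$ of $\VConv_k(\R^n)$ is smooth and supported in $A$ if and only
if $\mathcal F(\GW(\mu))$ satisfies \eqref{eq:PW}. Every $F\in\widehat{\M_k^2}$
satisfying \eqref{eq:PW} equals $\mathcal F(\GW(\mu))$ for exactly one smooth
$\mu\in\VConv_k(\R^n)$ supported in $A$.
\end{maintheorem}

The last theorem involves the differential cycle $D(f)$ and the finite
dimensional space $\MAVal_k(\R^n)$ of translation equivariant Monge--Amp\`ere
operators. Both are recalled in Section~\ref{sec:val}.

\begin{maintheorem}\label{thm:D}
For $\mu\in\VConv_k(\R^n)$, each of the following conditions implies the others.
\begin{enumerate}
\item $\mu$ is smooth.
\item $\mu=D(\cdot)[\omega]$ for some
$\omega\in\Omega_c^{n-k}(\R^n)\otimes\Lambda^k((\R^n)^*)^*$.
\item For every basis $(\Phi_j)$ of $\MAVal_k(\R^n)$ there are
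$\phi_j\in C_c^\infty(\R^n)$ with $\mu=\sum_j\int\phi_j\,d\Phi_j(\cdot)$.
\end{enumerate}
\end{maintheorem}

\subsection{Plan of the article}
The main difficulty is to write $\mathcal F(\GW(\mu))$ as
$\sum_ja_j(\sigma(w))Q_j(w)$ with control on the growth of the $a_j$. In
\cite[Sections 2.2, 2.3 and 4.3]{KnPWS} this is done by characterizing a module
of polynomials through its highest weight vectors, showing inductively that all
Taylor terms lie in this module, constructing a Gr\"obner basis, and running a
division algorithm for entire functions with estimates. The same method is
adapted to local functionals in \cite{KnLocal}, and we know of no other proof.
Here all of these steps are replaced by formula \eqref{eq:G}, which gives the
$a_j$ directly and is verified by integrating over a sphere.

Formula \eqref{eq:G} was suggested by the Poincar\'e and Koszul operators for
double forms, see \cite{BG,CapHu}. Its weight $\chi$ is the Fourier side of
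Bogovski\u{\i}'s device of averaging a homotopy operator over its base point
\cite{Bogovskii,CM}. Weighted division formulas are also familiar in complex
analysis \cite{Berndtsson}. No result from these papers is used.

The remaining ideas are mostly due to Knoerr. The restriction to $k$ variables
in Section~\ref{sec:fourier} comes from \cite[Lemma 2.6]{KnUnitary}, and
\eqref{eq:MA} is a case of \cite[Theorem 6.16]{KnMA}. Mollification,
differentiation along translations, and the use of leading Taylor terms, the
Gauss decomposition and rescaling in Section~\ref{sec:affine} follow
\cite{KnPWS}. We prove all of these steps. The results from valuation theory
that enter the proofs of the main theorems are
Theorems~\ref{thm:GW}--\ref{thm:top} below. They predate \cite{KnPWS} and are
used there as well.

Section~\ref{sec:prelim} contains the division formula, and
Section~\ref{sec:val} the background on valuations. Theorem~\ref{thm:B} is
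proved in Section~\ref{sec:fourier}, Theorems~\ref{thm:C} and~\ref{thm:D} in
Section~\ref{sec:PWS}, and Theorem~\ref{thm:A} in Section~\ref{sec:affine}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minors and Fourier--Laplace transforms}
Put $\one=(1,\dots,1)^T\in\C^k$ and $P=\frac1k\one\one^T$, the orthogonal
projection onto $\C\one$. For $z\in\C^n$ let
$\delta(z)=\frac1k(z,\dots,z)\in\Mat_{n,k}(\C)$. Then
\[
\sigma(w)=w\one,\qquad\sigma(\delta(z))=z,\qquad
d(w)=\delta(\sigma(w))=wP,\qquad|d(w)|=|\sigma(w)|/\sqrt k,
\]
where all norms are Euclidean. For a $k$-subset $I\subset\{1,\dots,n\}$ let
$[I](w)$ be the minor of $w$ with rows in $I$. We fix a basis $Q_1,\dots,Q_r$
of $\M_k^2$ consisting of products $[I][J]$. Note that
\begin{equation}\label{eq:Q}
Q(wg)=\det(g)^2Q(w)\qquad\text{for }Q\in\M_k^2,\ g\in\Mat_{k,k}(\C).
\end{equation}
We use the convention $\hat\phi(z)=\int\phi(x)e^{-i\langle z,x\rangle}dx$, with
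$\langle\cdot,\cdot\rangle$ complex bilinear, and two classical theorems.

\begin{theorem}[Paley--Wiener--Schwartz, {\cite[Theorem 7.3.1]{Hormander}}]
\label{thm:PWS}
Let $A$ be a compact convex subset of a Euclidean space. The transform of a
distribution of order at most $M$ supported in $A$ is bounded by
$C(1+|z|)^Me^{h_A(\Im z)}$. An entire function is the transform of a smooth
function supported in $A$ if and only if it is bounded by
$C_N(1+|z|)^{-N}e^{h_A(\Im z)}$ for every $N\in\N$.
\end{theorem}

\begin{theorem}[First fundamental theorem for $\SL(k)$, {\cite[Chapter II]{Weyl}}]
\label{thm:FFT}
A polynomial on $\Mat_{n,k}(\C)$ that is invariant under right multiplication
by $\SL(k,\C)$ is a polynomial in the $k$-minors.
\end{theorem}

\subsection{A division formula for entire functions}
Let $du$ be the Haar probability measure on the unitary group $\U(k)$, and
define a probability measure on $[0,1]\times\U(k)$ by
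\[
d\rho(s,u)=k(k+1)\,s^{k-1}(1-s)\,ds\,du.
\]

\begin{lemma}\label{lem:mean}
Every entire function $\varphi$ on $\C^k$ satisfies
\[
\int\frac{\det(u+sP)^2}{\det(u)^2}\,\varphi(u\one+s\one)\,d\rho(s,u)
=\varphi(\one).
\]
\end{lemma}

\begin{proof}
Choose an orthogonal basis $b_1=\one,b_2,\dots,b_k$ of $\R^k$ with
$|b_j|=\sqrt k$, and write $u\one=\sum_j\zeta_jb_j$. Then $\zeta$ is uniformly
distributed on the unit sphere of $\C^k$. Since $P$ has rank one,
\[
\det(u+sP)/\det(u)=1+\tfrac sk\,\one^Tu^{-1}\one=1+s\bar\zeta_1 .
\]
The monomials $\zeta^\alpha$ are orthogonal on the sphere, and the means of
$|\zeta_1|^2$ and $|\zeta_1|^4$ are $\frac1k$ and $\frac2{k(k+1)}$
\cite[1.4.8--1.4.9]{Rudin}. Put $\gamma(s)=\varphi(s\one)$. In the power series
of $\varphi(s\one+\sum_j\zeta_jb_j)$ in $\zeta$, the coefficients of
$1,\zeta_1,\zeta_1^2$ are $\gamma(s),\gamma'(s),\frac12\gamma''(s)$. Hence
\[
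\int_{\U(k)}(1+s\bar\zeta_1)^2\varphi(u\one+s\one)\,du
=\gamma+\frac{2s\gamma'}{k}+\frac{s^2\gamma''}{k(k+1)}
=\frac{(s^{k+1}\gamma)''}{k(k+1)s^{k-1}}.
\]
The integral in the lemma is therefore $\int_0^1(1-s)(s^{k+1}\gamma)''ds$, which
equals $\gamma(1)$ by Taylor's formula.
\end{proof}

\begin{definition}
An entire function $F$ on $\Mat_{n,k}(\C)$ is \emph{admissible} if for every
$w\in\Mat_{n,k}(\R)$ there is an entire function $\varphi_w$ on $\C^k$ with
\[
F(wg)=\det(g)^2\varphi_w(g\one)\qquad\text{for all }g\in\Mat_{k,k}(\C).
\]
\end{definition}

By \eqref{eq:Q}, the elements of $\widehat{\M_k^2}$ are admissible. The next
result gives the converse.

\begin{proposition}\label{prop:division}
Let $F$ be admissible and let $\chi$ be entire on $\C^n$ with $\chi(0)=1$. For
$w\in\Mat_{n,k}(\C)$ and $z\in\C^n$ put
\begin{equation}\label{eq:G}
G(w,z)=\int\frac{F(wu+s\delta(z))}{\det(u)^2}\,
\chi\bigl((1-s)z-wu\one\bigr)\,d\rho(s,u).
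\end{equation}
\begin{enumerate}
\item $G(w,z)=\sum_{j=1}^ra_j(z)Q_j(w)$, where each $a_j$ is a finite linear
combination of the entire functions $G(w,\cdot)$, $w\in\Mat_{n,k}(\C)$.
\item $F(w)=G(w,\sigma(w))=\sum_{j=1}^ra_j(\sigma(w))Q_j(w)$.
\item If $m\in\N$ and $F(w)=O(|w|^{2k+m})$ at $0$, then $a_j(z)=O(|z|^m)$ at $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearly $G$ is entire. Invariance of the Haar measure gives
$G(wg,z)=\det(g)^2G(w,z)$ for $g\in\U(k)$. An entire function of $g$ that
vanishes on $\U(k)$ is zero, so this holds for all $g\in\Mat_{k,k}(\C)$. Thus
$G(\cdot,z)$ is an $\SL(k,\C)$-invariant homogeneous polynomial of degree $2k$,
and it lies in $\M_k^2$ by Theorem~\ref{thm:FFT}. Its coordinates $a_j(z)$ have
the stated form because point evaluations span the dual space of $\M_k^2$.

(2) By the identity theorem we may assume that $w$ is real. For $z=w\one$ we
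have $wu+s\delta(z)=w(u+sP)$. The integrand in \eqref{eq:G} is then that of
Lemma~\ref{lem:mean} for the function $\varphi(t)=\varphi_w(t)\chi(w(\one-t))$.
Hence $G(w,w\one)=\varphi(\one)=\varphi_w(\one)=F(w)$.

(3) For fixed $w,z$ and $t\to0$, \eqref{eq:G} gives
$t^{2k}G(w,tz)=G(tw,tz)=O(|t|^{2k+m})$. So $G(w,\cdot)$ has no Taylor terms of
degree less than $m$, and by (1) neither has $a_j$.
\end{proof}

\section{Dually epi-translation invariant valuations}\label{sec:val}

\subsection{Goodey--Weil distributions and Monge--Amp\`ere operators}
The following theorem adapts a construction of Goodey and Weil \cite{GW}.

\begin{theorem}[{\cite[Theorem 2]{KnSupport}}]\label{thm:GW}
For $\mu\in\VConv_k(\R^n)$ there is a unique compactly supported distribution
$\GW(\mu)$ on $(\R^n)^k$ such that, for all smooth convex $f_1,\dots,f_k$,
\[
k!\,\GW(\mu)[f_1\otimes\dots\otimes f_k]
=\partial_{\lambda_1}\cdots\partial_{\lambda_k}\big|_0\,
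\mu\Bigl(\sum_j\lambda_jf_j\Bigr).
\]
It is symmetric, is supported on the diagonal, and satisfies
$\GW(\mu)[f^{\otimes k}]=\mu(f)$ for smooth convex $f$.
\end{theorem}

By definition, $\supp\mu$ is the set of $x$ with $(x,\dots,x)\in\supp\GW(\mu)$.
Smooth functions are dense in $\Conv(\R^n,\R)$, so $\GW(\mu)$ determines $\mu$.
For smooth convex $f_j$, the polarization identity reads
\begin{equation}\label{eq:pol}
k!\,\GW(\mu)[f_1\otimes\dots\otimes f_k]
=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}\mu\Bigl(\sum_{j\in S}f_j\Bigr).
\end{equation}

The space $\MAVal_k(\R^n)$ consists of the weak-$*$ continuous,
$k$-homogeneous, dually epi-translation invariant valuations $\Psi$ with values
in the complex Radon measures on $\R^n$ that are locally determined and
translation equivariant. For $\phi\in C_c(\R^n)$ define
$\Psi[\phi]\in\VConv_k(\R^n)$ by $\Psi[\phi](f)=\int\phi\,d\Psi(f)$.
Equivariance means that $\Psi[\phi]_x=\Psi[\phi(\cdot-x)]$. The differential
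cycle $D(f)$ of Fu \cite{Fu} is an $n$-current on $\R^n\times(\R^n)^*$, which for
smooth $f$ is integration over the graph of $df$. We use coordinates $(x,y)$ on
this space.

\begin{theorem}[\cite{KnMA}; see also \cite{KnSmooth}]\label{thm:MA}
For each constant form $\tau$ of degree $n-k$ in $dx$ and $k$ in $dy$, the
formula $\Psi_\tau[\phi](f)=D(f)[\phi(x)\tau]$ defines an element $\Psi_\tau$ of
$\MAVal_k(\R^n)$. Every element of $\MAVal_k(\R^n)$ arises in this way.
\end{theorem}

Let $\Psi_{IJ}$ correspond to $\tau=\pm dx_{J^c}\wedge dy_I$, with the sign
chosen so that
\[
d\Psi_{IJ}(f)=\det\bigl((\partial_i\partial_jf)_{i\in I,j\in J}\bigr)\,dx
\]
for smooth $f$. For the basis element $Q_j=[I][J]$ we write $\Psi_j=\Psi_{IJ}$.
If $k=n$, the only $\Psi_{IJ}$ is the Monge--Amp\`ere operator $\MA$.

\begin{theorem}[Colesanti--Ludwig--Mussnig, {\cite[Theorem 5]{CLM}}]
\label{thm:top}
Every element of $\VConv_k(\R^k)$ equals $\MA[\phi]$ for some $\phi\in C_c(\R^k)$.
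\end{theorem}

\subsection{Smooth valuations}
For $\phi\in C_c(\R^n)$ and $\mu\in\VConv_k(\R^n)$ put
\[
(\phi*\mu)(f)=\int_{\R^n}\phi(x)\mu_x(f)\,dx.
\]
The function $(x,f)\mapsto\mu_x(f)$ is uniformly continuous on compact sets, so
the Riemann sums of this integral converge in every seminorm $\|\cdot\|_K$.
Thus $\phi*\mu$ belongs to $\VConv_k(\R^n)$ and to every closed translation
invariant subspace containing $\mu$. For the same reason $\phi*\mu\to\mu$ when
$\phi$ runs through an approximate identity.

\begin{lemma}\label{lem:smooth}
Let $L(\phi)$ stand for $\phi*\mu$ or for $\Psi[\phi]$, where
$\Psi\in\MAVal_k(\R^n)$. For compact sets $B\subset\R^n$ and
$K\subset\Conv(\R^n,\R)$ there is a constant $C$ with
$\|L(\phi)\|_K\le C\|\phi\|_\infty$ whenever $\supp\phi\subset B$. If
$\phi\in C_c^\infty(\R^n)$, then $L(\phi)$ is smooth.
\end{lemma}

\begin{proof}
The bound is clear for $\phi*\mu$. For $\Psi[\phi]$ it follows from the uniform
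boundedness principle, since $\Psi(K)$ is weak-$*$ compact. In both cases
$L(\phi)_x=L(\phi(\cdot-x))$. For $\phi\in C_c^\infty(\R^n)$ the map
$x\mapsto\phi(\cdot-x)$ is smooth with respect to $\|\cdot\|_\infty$, and the
supports are locally uniformly bounded. This gives the second claim.
\end{proof}

\section{The Fourier--Laplace transform of Goodey--Weil distributions}
\label{sec:fourier}

We normalize the transform by
\[
\hat\mu(w)=(-1)^kk!\,\mathcal F(\GW(\mu))[w]
=(-1)^kk!\,\GW(\mu)\bigl[e^{-i\langle w_1,\cdot\rangle}\otimes\dots\otimes
e^{-i\langle w_k,\cdot\rangle}\bigr].
\]
The constant has no effect on Theorems~\ref{thm:B} and~\ref{thm:C}, and
$\mu\mapsto\hat\mu$ is injective.

\begin{lemma}\label{lem:bound}
There are a compact set $K\subset\Conv(\R^n,\R)$ and a constant $C$ such that
\begin{equation}\label{eq:real}
|\hat\mu(w)|\le C\|\mu\|_K(1+|w|)^{2k}\qquad
\text{for all }\mu\in\VConv_k(\R^n),\ w\in\Mat_{n,k}(\R).
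\end{equation}
Put $M=2k+nk+1$. If $\mu$ is supported in the compact convex set $A$, then
\begin{equation}\label{eq:complex}
|\hat\mu(w)|\le C_\mu(1+|w|)^Me^{h_A(\Im\sigma(w))}\qquad
\text{for all }w\in\Mat_{n,k}(\C).
\end{equation}
\end{lemma}

\begin{proof}
Let $q_0(x)=|x|^2/2$. For $\xi\in\R^n$ the functions
\[
c_\xi=q_0+\frac{\cos\langle\xi,\cdot\rangle}{1+|\xi|^2},\qquad
s_\xi=q_0+\frac{\sin\langle\xi,\cdot\rangle}{1+|\xi|^2}
\]
are smooth and convex, and
\begin{equation}\label{eq:exp}
e^{-i\langle\xi,\cdot\rangle}=(1+|\xi|^2)\bigl((c_\xi-q_0)-i(s_\xi-q_0)\bigr).
\end{equation}
Inserting this into the definition of $\hat\mu$ and using \eqref{eq:pol} gives
\eqref{eq:real} with $K=\{f:|f|\le k(1+q_0)\}$. This set is compact by
\cite[Theorem 10.9]{Rockafellar}. By \eqref{eq:real} and Fourier inversion on
$\R^{nk}$, the distribution $\GW(\mu)$ has order at most $M$. It is supported in
the convex set $\{(x,\dots,x):x\in A\}$, whose support function is
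$h_A\circ\sigma$. So \eqref{eq:complex} follows from Theorem~\ref{thm:PWS}.
\end{proof}

If $T(x)=Lx+b$ is any affine map $\R^n\to\R^l$, then $T_*\mu(f)=\mu(f\circ T)$
defines an element of $\VConv_k(\R^l)$.

\begin{lemma}\label{lem:rules}
For $\mu\in\VConv_k(\R^n)$ and $\phi\in C_c(\R^n)$,
\begin{align}
\widehat{T_*\mu}(w)&=e^{-i\langle\sigma(w),b\rangle}\hat\mu(L^Tw),
\label{eq:push}\\
\widehat{\phi*\mu}(w)&=\hat\phi(\sigma(w))\,\hat\mu(w),\label{eq:conv}\\
\widehat{\Psi_{IJ}[\phi]}(w)&=\hat\phi(\sigma(w))\,[I](w)\,[J](w).\label{eq:MA}
\end{align}
Moreover, $\supp\Psi_{IJ}[\phi]\subset\supp\phi$.
\end{lemma}

\begin{proof}
It suffices to consider real $w$. Then $f_j=e^{-i\langle w_j,\cdot\rangle}$ is a
linear combination of smooth convex functions by \eqref{eq:exp}. Identities that
are multilinear in smooth convex functions therefore hold for $f_1,\dots,f_k$.
Thus \eqref{eq:push} follows from Theorem~\ref{thm:GW}, and \eqref{eq:conv}
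follows from \eqref{eq:push} and \eqref{eq:real} by taking Riemann sums. Next,
\[
\sum_j\lambda_jD^2f_j=-w\operatorname{diag}(\lambda_1f_1,\dots,\lambda_kf_k)\,w^T,
\]
and the $(I,J)$-minor of this matrix is
$(-1)^k\lambda_1\cdots\lambda_k[I](w)[J](w)e^{-i\langle\sigma(w),\cdot\rangle}$.
This gives \eqref{eq:MA}. Finally, \eqref{eq:MA} shows that
$\GW(\Psi_{IJ}[\phi])$ is a linear combination of derivatives of the image of
$\phi\,dx$ under the diagonal embedding, which gives the claim on supports.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $w\in\Mat_{n,k}(\R)$ and consider $T=w^T:\R^n\to\R^k$. By
Theorem~\ref{thm:top}, $T_*\mu=\MA[\phi]$ for some $\phi\in C_c(\R^k)$. Now
\eqref{eq:push} and \eqref{eq:MA}, the latter on $\R^k$, give
\[
\hat\mu(wg)=\widehat{T_*\mu}(g)=\det(g)^2\hat\phi(g\one)\qquad
\text{for }g\in\Mat_{k,k}(\C).
\]
So $\hat\mu$ is admissible, and Proposition~\ref{prop:division} applies with
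$\chi=1$.
\end{proof}

\section{The Paley--Wiener--Schwartz Theorem}\label{sec:PWS}

Throughout this section, $A\subset\R^n$ is compact and convex.

\begin{proposition}\label{prop:necessary}
If $\mu$ is smooth and supported in $A$, then $\hat\mu$ satisfies \eqref{eq:PW}.
\end{proposition}

\begin{proof}
For $\alpha\in\N^n$ let $\mu^{(\alpha)}=\partial_x^\alpha|_0\,\mu_x\in
\VConv_k(\R^n)$. By \eqref{eq:push} and \eqref{eq:real}, its transform is
$(-i\sigma(w))^\alpha\hat\mu(w)$, first for real $w$ and hence for all $w$. Thus
$\GW(\mu^{(\alpha)})$ is a combination of derivatives of $\GW(\mu)$, and
$\mu^{(\alpha)}$ is supported in $A$. Applying \eqref{eq:complex} to all
$\mu^{(\alpha)}$ with $|\alpha|\le N+M$, we obtain
\[
|\hat\mu(w)|\le C_N(1+|\sigma(w)|)^{-N}e^{h_A(\Im\sigma(w))}\qquad
\text{if }|w-d(w)|\le1.
\]
For $k=1$ this is the claim. For $k\ge2$, the matrix $g=P+t(\mathrm{Id}-P)$
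fixes $\one$ and has determinant $t^{k-1}$. So Theorem~\ref{thm:B} and
\eqref{eq:Q} give
\[
\hat\mu\bigl(d(w)+t(w-d(w))\bigr)=t^{2(k-1)}\hat\mu(w).
\]
This extends the estimate from $|w-d(w)|=1$ to \eqref{eq:PW}.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $F\in\widehat{\M_k^2}$ satisfy \eqref{eq:PW}. Then there are
$\phi_1,\dots,\phi_r\in C_c^\infty(\R^n)$, supported in $A$, such that $F$ is the
transform of $\sum_j\Psi_j[\phi_j]$. If $F(w)=O(|w|^{2k+m})$ at $0$, they can be
chosen with $\hat\phi_j(z)=O(|z|^m)$ at $0$.
\end{proposition}

\begin{proof}
Suppose first that $A$ has empty interior. For each $v$ with $\sigma(v)=0$,
Theorem~\ref{thm:PWS} shows that $z\mapsto F(v+\delta(z))$ is the transform of a
smooth function supported in $A$. Hence $F=0$, and we take $\phi_j=0$.

Otherwise, choose $\theta\in C_c^\infty(\R^n)$ supported in $A$ with
$\int\theta=1$, and apply Proposition~\ref{prop:division} with
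$\chi=\hat\theta$. Fix $w$. The constants below may depend on $w$, but not on
$z,s,u$. Put
\[
z'=sz+wu\one,\qquad z''=(1-s)z-wu\one.
\]
The matrix $y=wu+s\delta(z)$ satisfies $\sigma(y)=z'$ and
$|y-d(y)|=|wu(\mathrm{Id}-P)|\le|w|$. By \eqref{eq:PW} for $F$ and
Theorem~\ref{thm:PWS} for $\theta$, the integrand in \eqref{eq:G} is bounded by
\[
C_N(1+|z'|)^{-N}(1+|z''|)^{-N}e^{h_A(\Im z')+h_A(\Im z'')}.
\]
Since $z'+z''=z$, we have $(1+|z'|)(1+|z''|)\ge1+|z|$. Since $h_A$ is sublinear,
\[
h_A(\Im z')+h_A(\Im z'')\le s\,h_A(\Im z)+(1-s)h_A(\Im z)+C=h_A(\Im z)+C.
\]
Therefore $|G(w,z)|\le C_N'(1+|z|)^{-N}e^{h_A(\Im z)}$ for every $N$. By
Proposition~\ref{prop:division}(1) the $a_j$ satisfy such estimates as well, so
$a_j=\hat\phi_j$ with $\phi_j$ smooth and supported in $A$. The claims now follow
from \eqref{eq:MA} and parts (2) and (3) of Proposition~\ref{prop:division}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
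The valuation $\sum_j\Psi_j[\phi_j]$ in Proposition~\ref{prop:sufficient} is
smooth by Lemma~\ref{lem:smooth} and supported in $A$ by Lemma~\ref{lem:rules}.
As $\mu\mapsto\hat\mu$ is injective, this proves the second assertion. By
Theorem~\ref{thm:B} we may apply it to $F=\hat\mu$, which gives the ``if'' part
of the first assertion. The ``only if'' part is
Proposition~\ref{prop:necessary}.
\end{proof}

Theorem~\ref{thm:B} and the two propositions also give the following.

\begin{corollary}\label{cor:rep}
A smooth $\mu\in\VConv_k(\R^n)$ supported in $A$ equals $\sum_j\Psi_j[\phi_j]$
with $\phi_j\in C_c^\infty(\R^n)$ supported in $A$. If
$\hat\mu(w)=O(|w|^{2k+m})$ at $0$, one can arrange that $\hat\phi_j(z)=O(|z|^m)$
at $0$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Every $\mu$ is supported in some ball. So (1) implies (3) by
Corollary~\ref{cor:rep}, after expanding the $\Psi_j$ in the given basis. The
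forms in (2) are the finite sums of forms $\phi(x)\tau$, with
$\phi\in C_c^\infty(\R^n)$ and $\tau$ as in Theorem~\ref{thm:MA}. By that
theorem, (2) and (3) are equivalent. Lemma~\ref{lem:smooth} shows that (3)
implies (1).
\end{proof}

\section{Affine invariant subspaces}\label{sec:affine}

For $m\in\N=\{0,1,\dots\}$ put
\[
W_m=\{\mu\in\VConv_k(\R^n):\hat\mu(w)=O(|w|^{2k+m})\text{ at }0\}.
\]
These spaces decrease with $m$, have intersection $0$ and have finite
codimension. They are affine invariant by \eqref{eq:push}, and
$W_0=\VConv_k(\R^n)$ by Theorem~\ref{thm:B}. Up to constants, the Taylor
coefficients of $\hat\mu$ at $0$ are the values of $\GW(\mu)$ on tensor products
of monomials. Every monomial is a difference of smooth convex functions, so
\eqref{eq:pol} shows that $W_m$ is closed.

Let $V_m$ be the span of the polynomials $\sigma(w)^\alpha Q(w)$ with
$|\alpha|=m$ and $Q\in\M_k^2$. A matrix $L\in\GL(n,\C)$ acts on $V_m$ by
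$p(w)\mapsto p(L^Tw)$.

\begin{lemma}\label{lem:irred}
The representation of $\GL(n,\R)$ on $V_m$ is irreducible.
\end{lemma}

\begin{proof}
The action is polynomial, so $\GL(n,\R)$ and $\GL(n,\C)$ have the same invariant
subspaces. Under $\GL(n,\C)$ the space $V_m$ is a direct sum of irreducible
subspaces, each containing a highest weight vector. It thus suffices to show
that the $p\in V_m$ with $p(\ell w)=p(w)$ for all lower unitriangular $\ell$
form a space of dimension at most one.

Choose $h\in\GL(k,\C)$ such that $h\one$ is the first standard basis vector, and
put $\tilde p(w)=p(wh)$. Since $\sigma(wh)=w_1$, we have
$\tilde p(wb)=b_{11}^m\det(b)^2\tilde p(w)$ for upper triangular
$b\in\GL(k,\C)$. By Gaussian elimination, a generic $w$ can be written as
$\ell w^0b$, where $w^0=\binom{\mathrm{Id}_k}{0}$. Hence $p$ is determined by the
number $\tilde p(w^0)$.
\end{proof}

\begin{lemma}\label{lem:rescale}
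Let $W\subset W_m$ be an affine invariant subspace with
$W\not\subset W_{m+1}$. Then its closure $\overline W$ contains
$\Psi_l[\partial^\alpha\psi]$ for all $1\le l\le r$, $|\alpha|=m$ and
$\psi\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:B} and \eqref{eq:push}, the Taylor terms of degree $2k+m$ of
the transforms of elements of $W$ form a nonzero $\GL(n,\R)$-invariant subspace
of $V_m$. This is all of $V_m$ by Lemma~\ref{lem:irred}. Choose $\mu'\in W$
whose transform has the leading term $(i\sigma(w))^\alpha Q_l(w)$, and
$\theta\in C_c^\infty(\R^n)$ with $\int\theta=1$. The space $\overline W$ is
affine invariant, and $\mu=\theta*\mu'\in\overline W$ is smooth. By
\eqref{eq:conv} its transform has the same leading term.
Corollary~\ref{cor:rep} gives $\mu=\sum_j\Psi_j[\phi_j]$ with
$\hat\phi_j(z)=p_j(z)+O(|z|^{m+1})$, where $p_j$ is homogeneous of degree $m$ and
\begin{equation}\label{eq:lead}
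\sum_jp_j(\sigma(w))Q_j(w)=(i\sigma(w))^\alpha Q_l(w).
\end{equation}
For $0<\varepsilon\le1$ put
$\mu^\varepsilon=\varepsilon^{-2k-m}\,\psi*\pi(\varepsilon\,\mathrm{Id})\mu
\in\overline W$. Comparing transforms, we find
\[
\mu^\varepsilon=\sum_j\Psi_j[\psi_j^\varepsilon],\qquad
\psi_j^\varepsilon=\varepsilon^{-m-n}\,\psi*\phi_j(\cdot/\varepsilon),\qquad
\widehat{\psi_j^\varepsilon}(\xi)
=\varepsilon^{-m}\hat\phi_j(\varepsilon\xi)\,\hat\psi(\xi).
\]
As $|\hat\phi_j(\xi)|\le C|\xi|^m$ on $\R^n$, dominated convergence gives
$\widehat{\psi_j^\varepsilon}\to p_j\hat\psi$ in $L^1(\R^n)$ for
$\varepsilon\to0$. Thus $\psi_j^\varepsilon\to p_j(-i\partial)\psi$ uniformly,
with supports in a fixed compact set. By Lemma~\ref{lem:smooth},
$\mu^\varepsilon$ converges to $\sum_j\Psi_j[p_j(-i\partial)\psi]$. By
\eqref{eq:MA} and \eqref{eq:lead}, this limit equals
$\Psi_l[\partial^\alpha\psi]$.
\end{proof}

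\begin{theorem}\label{thm:class}
The nonzero closed affine invariant subspaces of $\VConv_k(\R^n)$ are the spaces
$W_m$, $m\in\N$.
\end{theorem}

\begin{proof}
Let $W$ be such a subspace, and let $m$ be maximal with $W\subset W_m$. Let
$\lambda$ be a continuous linear functional vanishing on $W$. By
Lemma~\ref{lem:smooth}, $\phi\mapsto\lambda(\Psi_j[\phi])$ is a distribution. By
Lemma~\ref{lem:rescale} its derivatives of order $m$ vanish, so it is a
polynomial of degree less than $m$ (zero if $m=0$).

Let $\nu\in W_m$ be smooth. By Corollary~\ref{cor:rep},
$\nu=\sum_j\Psi_j[\phi_j]$, where all moments of $\phi_j$ of order less than $m$
vanish. Hence $\lambda(\nu)=0$. Smooth valuations are dense in $W_m$ by
mollification, so $\lambda$ vanishes on $W_m$. The Hahn--Banach Theorem gives
$W=W_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Parts (1) and (2) are immediate from Theorem~\ref{thm:class}. For (3), let $W$ be
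affine invariant and let $\mu\in W$ satisfy $\mu(q)\neq0$, where $q$ is a positive
semi-definite quadratic form. Then $\GW(\mu)$ does not vanish on the polynomial
$q^{\otimes k}$, which is homogeneous of degree $2k$. So $\mu\notin W_1$, and
Theorem~\ref{thm:class} gives $\overline W=W_0=\VConv_k(\R^n)$.
\end{proof}

\begin{remark}
The argument also shows that the subspace $W$ in Theorem~\ref{thm:A}(3) is
sequentially dense, as in \cite[Section 6.1]{KnPWS}. Given
$\nu\in\VConv_k(\R^n)$, let $B$ be a closed ball containing $\supp\nu$ in its
interior. The subspace $X$ of valuations supported in $B$ is normable
\cite[Proposition 6.8 and Corollary 6.10]{KnSupport}, so it suffices to show that
$\nu\in\overline{W\cap X}$. In the proof of Lemma~\ref{lem:rescale} with $m=0$,
$\mu^\varepsilon$ is an iterated limit of Riemann sums that lie in $W$ and are
supported in $\supp\psi+\varepsilon(\supp\theta+\supp\mu')$. Hence
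$\Psi_l[\psi]\in\overline{W\cap X}$ whenever $\psi$ is supported in the interior
of $B$. By Corollary~\ref{cor:rep}, all sufficiently fine mollifications of $\nu$
lie in $\overline{W\cap X}$, and so does $\nu$.
\end{remark}

\end{document}
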